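\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{IntroTheorem}{Theorem}
\newtheorem{IntroCor}[IntroTheorem]{Corollary}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dd}{{\mathrm d}}

\begin{document}

\title[Toric polar Cremona transformations]
{A short classification of plane toric polar Cremona transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short, self-contained proof of the theorem of Graf von Bothmer, Ranestad, and
 Sottile that lists the ternary forms with birational toric polar map, and with them the
 toric surface patches having linear precision.
 Counting poles on one polar curve bounds the topology of the curve that the form defines
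 in the torus.
 The list then comes from the finite subgroups of the torus that translate a line to
 disjoint lines.
 Cyclic groups give the trapezoidal patches, and the Klein four-group gives the
 exceptional conic.
\end{abstract}
\maketitle

%
\section*{Introduction}
%

The toric patches of Krasauskas~\cite{Kr} extend the B\'ezier triangles and tensor product
patches of geometric modeling to arbitrary lattice polygons.
Such a patch is specified by finitely many lattice points with positive weights, which may
be recorded as a form $F(x,y,z)$ with positive coefficients.
One would like the patch to have {\sl linear precision}, that is, a parameterization by
rational blending functions that reproduce affine functions.
Garcia-Puente and Sottile~\cite{GS} traced this property to the birationality of the
{\sl toric polar map}
\[
   \varphi_F\ \colon\ \P^2\dashrightarrow\P^2\,,\qquad
   [x:y:z]\ \longmapsto\ [xF_x:yF_y:zF_z]\,.
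\]

A complex form $F$ for which $\varphi_F$ is birational is said to define a
{\sl toric polar Cremona transformation}.
For the ordinary polar map $[F_x:F_y:F_z]$, the square free forms with the analogous
property were found by Dolgachev~\cite{Do}.
The toric problem was solved by Graf von Bothmer, Ranestad, and Sottile~\cite{BRS}.
Our purpose is to give a simpler proof of their theorem.\medskip

\noindent{\bf Definition.}
 {\sl Equivalence} of (Laurent) forms is the relation generated by three operations:
 scaling the variables, multiplying by a Laurent monomial, and substituting for $x,y,z$
 Laurent monomials of a common nonzero degree that define a birational map of $\P^2$.

\begin{IntroTheorem}[\cite{BRS}]\label{T:main}
 A form $F\in\C[x,y,z]$ has birational toric polar map if and only if it is equivalent to
 \begin{enumerate}
  \item $(x+z)^a(y+z)^b$ with $a,b\geq 1$,
  \item $(x+z)^a\bigl((x+z)^d+yz^{d-1}\bigr)^b$ with $a\geq 0$ and $b,d\geq 1$, or
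  \item $\bigl(x^2+y^2+z^2-2(xy+xz+yz)\bigr)^d$ with $d\geq 1$.
 \end{enumerate}
\end{IntroTheorem}

Family (1) gives the tensor product patches and family (2) the trapezoidal patches, among
which are the B\'ezier triangles ($a=0$, $d=1$).
Family (3) gives no patch, because of its signs.

\begin{IntroCor}[\cite{BRS}]\label{C:patches}
 Up to an affine automorphism of the lattice and a rescaling
 $w_{ij}\mapsto c\,\alpha^i\beta^jw_{ij}$ of its weights with $c,\alpha,\beta>0$, a toric
 surface patch with linear precision is a tensor product patch or a trapezoidal patch.
\end{IntroCor}

This list is the starting point for later work in dimension three and in algebraic
statistics~\cite{DDPS,DLL}, but the only earlier proof that we know is the original one.
That proof controls the singularities of $F=0$ by resolving infinitely near base points,
and it uses syzygies to show that a non-binomial component has three punctures.
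It then reduces seven types of parameterization to one by quadratic transformations,
computes $\delta$-invariants, and solves the resulting Diophantine equation by maximizing
quadratic functions on polytopes.

We replace these steps by two observations.
The first is that each branch of a polar curve centered on $F=0$ in the torus contributes
a point to certain fibers of $\varphi_F$.
This yields one inequality (Theorem~\ref{T:bound}) which controls genera, punctures, and
intersections of components at the same time.
The second is that a non-binomial component is the injective image of a line under an
isogeny of the torus, whose kernel must then be cyclic or the Klein four-group.

Several ingredients have precedents.
The division into binomial and three-punctured components, and the way that binomials are
intersected with other components, follow~\cite{BRS}.
Theorem~\ref{T:bound} is also a consequence of the theorem of Fassarella, Medeiros, and
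Salom\~ao~\cite[Theorem~1.1]{FMS}, which builds on~\cite{Si,Huh} and expresses
$\deg\varphi_F$ as an Euler characteristic.
Their proof uses embedded resolution and the logarithmic Poincar\'e--Hopf theorem.
We argue directly instead, by differentiating along the branches of a polar curve, a
device familiar from Teissier's lemma~\cite{Te} (compare also~\cite[\S5]{BRS}).
Presenting a three-punctured curve as the image of a line is standard in tropical curve
counting~\cite{Mi,NS}, and the last step of Lemma~\ref{L:group} is an easy case of
Scorza's analysis of groups covered by three subgroups~\cite{Sc}.

In Section~\ref{S:examples}, we check that the three families have birational toric polar
maps and deduce Corollary~\ref{C:patches} from Theorem~\ref{T:main}.
Section~\ref{S:proof} proves Theorem~\ref{T:main} from two statements, which are
established in Sections~\ref{S:three} and~\ref{S:polar}.
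The only background needed is the normalization of a curve, the Puiseux parameterization
of its branches (see~\cite{Fi} for both), and the degree of a canonical divisor.\medskip

\noindent{\bf Notation.}
Let $T:=(\C^*)^2$.
Curves in $T$ are closed and reduced, and all intersections are taken in $T$.
A {\sl change of coordinates} on $T$ is a substitution
$(x,y)\mapsto(\alpha x^iy^j,\beta x^ky^l)$ with $\alpha,\beta\in\C^*$ and $il-jk=\pm1$.
A {\sl binomial curve} is a curve $x^iy^j=c$ with $\gcd(i,j)=1$ and $c\in\C^*$.
In suitable coordinates it is $x=c$, so it is irreducible.

%
\section{Linear precision and the three families}\label{S:examples}
%

Let $f(x,y)$ be a nonzero Laurent polynomial.
Set $u:=xf_x/f$ and $v:=yf_y/f$, so that
 \begin{equation}\label{Eq:dlog}
   \frac{\dd f}{f}\ =\ u\,\frac{\dd x}{x}\ +\ v\,\frac{\dd y}{y}\,,
 \end{equation}
and let $\mu_f:=(u,v)\colon T\dashrightarrow\C^2$.
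If $f=F(x,y,1)$ for a form $F$ of degree $n\geq1$, then Euler's relation gives
$\varphi_F=[u:v:n-u-v]$.
Thus $\varphi_F$ is birational exactly when $\mu_f$ is, that is, when $x,y\in\C(u,v)$.
We verify this for the three families, as was done by other computations in~\cite{BRS}.

\begin{example}[Rectangles]\label{Ex:rectangle}
 For $f=(1+x)^a(1+y)^b$ we have $u=ax/(1+x)$ and $v=by/(1+y)$.
 Hence $x=u/(a-u)$ and $y=v/(b-v)$.
\end{example}

\begin{example}[Trapezoids]
 For $f=(1+x)^a((1+x)^d+y)^b$, put $w:=y/(1+x)^d$.
 Then $f=(1+x)^{a+bd}(1+w)^b$, and
\[
   v\ =\ \frac{bw}{1+w}\,,\qquad u\ =\ \bigl(a+(b-v)d\bigr)\frac{x}{1+x}\,.
\]
 So $\C(u,v)$ contains $w$ and $x$, and therefore $y$.
\end{example}

\begin{example}[The conic]\label{Ex:conic}
 Let $q:=x^2+y^2+1-2(xy+x+y)$ and $f=q^d$.
 Put $w:=2d-u-v$, $\ell_1:=x-y-1$, $\ell_2:=y-x-1$, and $\ell_3:=1-x-y$.
 Then
\[
   (u,v,w)=\tfrac{2d}{q}\,(x\ell_1,\,y\ell_2,\,\ell_3)\,,\qquad
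   (u-d,\,v-d,\,w-d)=\tfrac{d}{q}\,(\ell_2\ell_3,\,\ell_1\ell_3,\,\ell_1\ell_2)\,,
\]
 and so $[x:y:1]=[u(u-d):v(v-d):w(w-d)]$.
\end{example}

Now consider a toric patch with weights $w_{ij}>0$ on a finite set that affinely generates
$\Z^2$, and put $f:=\sum w_{ij}x^iy^j$.
The criterion of~\cite{GS} (see also~\cite[\S1]{BRS}) states that the patch has linear
precision, in the rational sense used here, if and only if $\mu_f$ is birational.
We need it only for the corollary.

\begin{proof}[Proof of Corollary~$\ref{C:patches}$]
 By Theorem~\ref{T:main}, after an affine automorphism of the lattice we have
 $f=cf_0(\alpha x,\beta y)$, where $c,\alpha,\beta\in\C^*$ and $f_0$ is one of the three
 examples.
 In the first two, $1$, $x$, and $y$ have positive coefficients in $f_0$, so
 $c,\alpha,\beta>0$.
 In the third, these coefficients are $1$, $-2d$, and $-2d$, so $c>0$ and
 $\alpha,\beta<0$.
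 But then $x^{2d-1}y$ has the negative coefficient $-2d\,c\,\alpha^{2d-1}\beta$ in $f$,
 which is impossible.
\end{proof}

%
\section{Birational toric polar maps}\label{S:proof}
%

\subsection{Equivalence on the torus}
Two forms are equivalent exactly when their dehomogenizations differ by a change of
coordinates on $T$ and multiplication by a unit $cx^iy^j$.
Indeed, each operation on forms has such an effect.
Conversely, the substitution $(x^iy^j,x^ky^l)$ lifts to
$(x^iy^jz^{1-i-j},x^ky^lz^{1-k-l},z)$, constant factors arise from scaling all three
variables in a form of nonzero degree, and forms with the same dehomogenization differ by
a power of $z$.

By~\eqref{Eq:dlog}, multiplying $f$ by a unit translates $(u,v)$, and a change of
coordinates acts on $(u,v)$ by a constant invertible matrix.
Hence equivalence preserves the birationality of $\mu_f$.
Examples~\ref{Ex:rectangle}--\ref{Ex:conic} now give the `if' part of
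Theorem~\ref{T:main}.

\subsection{Proof of Theorem~\ref{T:main}}
Let $D\subset T$ be an irreducible curve with smooth projective model $X$.
The {\sl punctures} of $D$ are the points of $X$ where $x$ or $y$ has a zero or a pole.
The other points of $X$ form the normalization of $D$, and they correspond to the branches
of $D$.
There are at least two punctures, since $x$ or $y$ is nonconstant, and so
\[
   \kappa(D)\ :=\ 2\operatorname{genus}(X)-2+\#\{\mbox{punctures}\}\ \geq\ 0\,.
\]
If $\kappa(D)=1$, then $D$ is rational with three punctures.
If $\kappa(D)=0$, then $X=\P^1$ has a coordinate $\tau$ in which the punctures are $0$ and
$\infty$.
Then $x=\alpha\tau^k$ and $y=\beta\tau^l$, so $D$ is binomial.
Conversely, binomial curves have $\kappa=0$.

We use birationality mainly through the following inequality, proved in
Section~\ref{S:polar}.
Its left side is minus the Euler characteristic of $C$.

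\begin{theorem}\label{T:bound}
 Suppose that $\mu_f$ is birational.
 Let $C\subset T$ be the curve $f=0$, and let $r_p$ be its number of branches at $p$.
 Then, with $D$ running over the components of $C$,
 \begin{equation}\label{Eq:bound}
    \sum_{D}\kappa(D)\ +\ \sum_{p\in C}(r_p-1)\ \leq\ 1\,.
 \end{equation}
\end{theorem}

The second ingredient is proved in Section~\ref{S:three}.

\begin{theorem}\label{T:three}
 Let $C\subset T$ be a curve with a single branch at each of its points.
 Suppose that one component $D$ is rational with three punctures and that any others are
 binomial.
 Then in suitable coordinates $C$ is defined by $q$, by $(1+x)^d+y$, or by
 $(1+x)\bigl((1+x)^d+y\bigr)$, where $d\geq1$.
\end{theorem}

Let $\mu_f$ be birational.
Since the Laurent polynomial ring is factorial, $f$ is a unit times a product of positive
powers of the equations of the components of $C$.
So it suffices to identify $C$.
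Every term of~\eqref{Eq:bound} is nonnegative, and there are two cases.

\subsubsection{Every component is binomial}
If the components $x^iy^j=c$ all had the same exponent $\pm(i,j)$, or if there were none,
then up to equivalence $f$ would depend only on $x$, and $v$ would vanish.
So we may choose coordinates in which one component is $x=c$ and another is $x^iy^j=c'$
with $j\neq0$.
These meet in $|j|$ points, so $|j|=1$ by~\eqref{Eq:bound}.
Taking $x^iy^j$ as the second coordinate and scaling, they become $x=-1$ and $y=-1$.
Any third binomial curve meets one of these two, which would give
$\sum_p(r_p-1)\geq2$.
Thus $C$ is defined by $(1+x)(1+y)$, and we obtain family (1).

\subsubsection{Some component is not binomial}
By~\eqref{Eq:bound}, this component has $\kappa=1$, the others have $\kappa=0$, and
$r_p=1$ for all $p\in C$.
Theorem~\ref{T:three} applies and gives family (3), family (2) with $a=0$, or family (2)
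with $a>0$.
This proves Theorem~\ref{T:main}.\qed

%
\section{Curves with three punctures}\label{S:three}
%

We prove Theorem~\ref{T:three} by pulling $C$ back to a second copy of $T$, with
coordinates $s,t$, in which $D$ is parameterized by the line
\[
   L\ :=\ \{(s,t)\in T\,:\,1+s+t=0\}\,.
\]

\subsection{Curves that miss the line}
The coordinate $s$ identifies $L$ with $\P^1\setminus\{0,-1,\infty\}$.
The permutations of the homogeneous coordinates $[s:t:1]$ are group automorphisms of $T$
that preserve $L$.
We call them {\sl symmetries}.
They permute transitively the three curves in Lemma~\ref{L:binomial}, and also the three
subgroups in Lemma~\ref{L:group}.

\begin{lemma}\label{L:binomial}
 A binomial curve disjoint from $L$ is one of $s=-1$, $t=-1$, and $s=-t$.
 Any two of these three curves meet.
\end{lemma}

\begin{proof}
 Let the curve be $s^it^j=c$.
 The function $s^it^j$ has orders $i$, $j$, and $-i-j$ at the punctures of $L$.
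 Being nonconstant, it takes the value $c$ somewhere on $\P^1$.
 This must happen at a puncture, where its order is then zero.
 As $\gcd(i,j)=1$, the function is $t^{\pm1}$, $s^{\pm1}$, or $(s/t)^{\pm1}$,
 respectively, and its value at that puncture is $-1$.
 The three curves meet in pairs at $(-1,-1)$, $(-1,1)$, and $(1,-1)$.
\end{proof}

\begin{lemma}\label{L:group}
 Let $K\subset T$ be a subgroup such that $kL\cap L=\emptyset$ for every $k\neq1$ in $K$.
 Then either $K=\{\pm1\}^2$, or $K$ lies in one of the subgroups $s=1$, $t=1$, and $s=t$.
\end{lemma}

\begin{proof}
 If $k=(\alpha,\beta)$ lies in none of the three subgroups, then
\[
   p\ :=\ \Bigl(\frac{\beta-1}{\alpha-\beta}\,,\ \frac{1-\alpha}{\alpha-\beta}\Bigr)
\]
 is a point of $T$ with $p\in L$ and $kp\in L$, so $k\notin K$.
 Thus the three subgroups cover $K$.
 Note that any two of them meet only in the identity.

 Suppose that none contains $K$, and let $1\neq k\in K$.
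 Name the subgroups $H_1,H_2,H_3$ so that $k\in H_1$ and some $k'\in K\setminus H_1$ lies
 in $H_2$.
 Then $kk'$ and $k^{-1}k'$ lie in neither $H_1$ nor $H_2$, so both lie in $H_3$.
 Their quotient $k^2$ lies in $H_1\cap H_3$, so $k^2=1$.
 Hence $K\subset\{\pm1\}^2$, and equality holds because $k$ and $k'$ generate this group.
\end{proof}

\subsection{Proof of Theorem~\ref{T:three}}
Identify the normalization of $D$ with $L$.
Every nowhere vanishing regular function on $L$ has the form $cs^it^j$.
So after scaling $x$ and $y$, the normalization map $L\to D$ is the restriction of a
homomorphism
\[
   \pi\ \colon\ T\longrightarrow T\,,\qquad (s,t)\longmapsto(x,y)=(s^it^j,\,s^kt^l)\,.
\]
Here $il-jk\neq0$, since $D$ is not binomial.
Thus $\pi$ is surjective with finite kernel $K$.
It identifies its target with $T/K$, so $K$ determines $\pi$ up to a change of the
coordinates $x,y$.
As $D$ has one branch at each point, $\pi$ is injective on $L$, and so
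Lemma~\ref{L:group} applies to $K$.

Let $E:=\pi^{-1}(C\setminus D)$.
The components of $C$ are disjoint, and the preimage of a binomial curve is a disjoint
union of binomial curves.
So $E$ is a disjoint union of binomial curves that miss $L$.
By Lemma~\ref{L:binomial}, either $E$ is empty or, after composing $\pi$ with a symmetry,
$E$ is the curve $s=-1$.
In the latter case $K$ lies in the subgroup $s=1$, because $KE=E$.
By Lemma~\ref{L:group}, only two possibilities remain, up to symmetry.

\begin{enumerate}
 \item $K$ lies in the subgroup $s=1$, and $E$ is empty or is the curve $s=-1$.
   With $d:=|K|$, we may take $\pi(s,t)=(s,t^d)$.
   Then $D$ is the curve $y=(-1-x)^d$, which becomes $(1+x)^d+y=0$ after scaling $y$.
   The rest of $C$ is $\pi(E)$, which is empty or is the curve $1+x=0$.

 \item $K=\{\pm1\}^2$ and $E$ is empty.
   We may take $\pi(s,t)=(s^2,t^2)$.
   Since
\[
    q(s^2,t^2)\ =\ (1+s+t)(1+s-t)(1-s+t)(1-s-t)\,,
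\]
   the curve $C=D$ is the irreducible conic $q=0$.\qed
\end{enumerate}

%
\section{The polar curve}\label{S:polar}
%

It remains to prove Theorem~\ref{T:bound}.
We interpret the left side of~\eqref{Eq:bound} as the total ramification of the projection
$x\colon C\to\C^*$, and bound this by counting the poles of $u$ along the curve $v=0$.

We use Puiseux's theorem in the following form.
Let $h$ be a Laurent polynomial and $p=(x_0,y_0)\in T$ a point with
$h(x_0,y)\not\equiv0$.
Each branch $\gamma$ of $h=0$ at $p$ has an injective holomorphic parameterization
$\tau\mapsto(x_0+\tau^{e(\gamma)},y(\tau))$ with $e(\gamma)\geq1$.
If $\dd h$ does not vanish identically along any of these branches, then
 \begin{equation}\label{Eq:Puiseux}
    \operatorname{ord}_{y=y_0}h(x_0,y)\ =\ \sum_{\gamma\text{ at }p}e(\gamma)\,.
 \end{equation}

Let $g$ be the square free part of $f$.
For $p=(x_0,y_0)\in C$, put $m_p:=\operatorname{ord}_{y=y_0}g(x_0,y)$.

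\begin{lemma}\label{L:polar}
 If $\mu_f$ is birational and $x$ is nonconstant on every component of $C$, then
 $\sum_{p\in C}(m_p-1)\leq1$.
\end{lemma}

\begin{proof}
 The inverse $\psi\colon\C^2\dashrightarrow\P^2$ of $\mu_f$ is given by three polynomials
 with no common factor, so it is regular outside a finite set $B$.
 The map $\mu_f$ is regular on $T\setminus C$, and $\psi\circ\mu_f$ is the identity
 wherever it is defined.
 As $(c,0)\notin B$ for large $|c|$, we obtain the following.
 \begin{enumerate}
  \item[$(*)$] For $|c|$ large, at most one point of $T\setminus C$ has $(u,v)=(c,0)$, and
   $\dd v\neq0$ at such a point.
 \end{enumerate}

 The product $h:=gv$ is a Laurent polynomial.
 Let $\Gamma\subset T$ be the {\sl polar curve} $h=0$.
 For $p=(x_0,y_0)\in C$, the function $v(x_0,y)$ is $y$ times the logarithmic derivative
 of $f(x_0,y)$, so it has a simple pole at $y_0$.
 Therefore
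 \begin{equation}\label{Eq:order}
    \operatorname{ord}_{y=y_0}h(x_0,y)\ =\ m_p-1\,.
 \end{equation}
 All but finitely many points of $C$ are smooth with nonvertical tangent, and these have
 $m_p=1$.
 So $\Gamma\cap C$ is finite.
 We may thus represent the branches of $\Gamma$ centered on $C$ by pairwise disjoint
 punctured discs in $T\setminus C$.

 On such a branch $\gamma$ we have $v=0$, and~\eqref{Eq:dlog} restricts to
\[
    \frac{\dd f}{f}\ =\ u\,\frac{\dd x}{x}\,.
\]
 The left side has a simple pole at $\tau=0$, since $f|_\gamma$ has an isolated zero
 there, while $\dd x/x$ vanishes to order $e(\gamma)-1$.
 Hence $u|_\gamma$ has a pole of order $e(\gamma)$, and so it takes each sufficiently
 large value $c$ at $e(\gamma)$ distinct points of $\gamma$.
 By $(*)$, the sum of the $e(\gamma)$ over all these branches is at most $1$.
 Also by $(*)$, we have $\dd h=g\,\dd v\neq0$ at a point of $\gamma$ where $u=c$,
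 so~\eqref{Eq:Puiseux} applies to $h$.
 Together with~\eqref{Eq:order}, this gives
 $\sum_p(m_p-1)=\sum_\gamma e(\gamma)\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:bound}$]
 The statement is unaffected by a change of coordinates.
 At each of the finitely many punctures of the components of $C$, the orders of $x$ and
 $y$ are not both zero.
 Taking $(xy^N,y)$ as new coordinates with $N$ large, we may assume that $x$ has a zero or
 a pole at every puncture.
 In particular, $x$ is nonconstant on every component $D$.

 On the smooth projective model $X$ of $D$, the form $\dd x/x$ now has a simple pole at
 each puncture, and it vanishes to order $e(\gamma)-1$ at each branch $\gamma$ of $D$.
 Its divisor has degree $2\operatorname{genus}(X)-2$, so $\kappa(D)$ is the sum of
 $e(\gamma)-1$ over the branches of $D$.
 On the other hand,~\eqref{Eq:Puiseux} applied to $g$ gives
\[
    m_p-1\ =\ \sum_{\gamma\text{ at }p}\bigl(e(\gamma)-1\bigr)\ +\ (r_p-1)\,,
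\]
 where $\gamma$ runs over the $r_p$ branches of $C$ at $p$.
 Summing over $p\in C$ and using Lemma~\ref{L:polar}, we conclude that
\[
    \sum_D\kappa(D)+\sum_{p\in C}(r_p-1)\ =\ \sum_{p\in C}(m_p-1)\ \leq\ 1\,.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{DDPS}
I.~Davies, E.~Duarte, I.~Portakal, and M.-\c{S}.~Sorea,
\emph{Families of polytopes with rational linear precision in higher dimensions},
arXiv:2109.08151.

\bibitem{Do}
I.~Dolgachev, \emph{Polar Cremona transformations},
Michigan Math. J. \textbf{48} (2000), 191--202.

\bibitem{DLL}
E.~Duarte, F.~Lazzeri, B.~Li, L.~Piazza, B.~Reinke, and N.~Wolf,
\emph{Maximum likelihood degrees of 3D polytopes built from polygons of ML degree one},
arXiv:2611.20286.

\bibitem{FMS}
T.~Fassarella, N.~Medeiros, and R.~Salom\~ao,
\emph{Toric polar maps and characteristic classes}, arXiv:2205.03957.

\bibitem{Fi}
G.~Fischer, \emph{Plane algebraic curves},
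Student Mathematical Library, vol.~15, Amer. Math. Soc., 2001.

\bibitem{GS}
L.~D.~Garcia-Puente and F.~Sottile, \emph{Linear precision for parametric patches},
Adv. Comput. Math. \textbf{33} (2010), 191--214.

\bibitem{BRS}
H.-C.~Graf von Bothmer, K.~Ranestad, and F.~Sottile,
\emph{Linear precision for toric surface patches},
Found. Comput. Math. \textbf{10} (2010), 37--66, arXiv:0806.3230.

\bibitem{Huh}
J.~Huh, \emph{The maximum likelihood degree of a very affine variety},
Compos. Math. \textbf{149} (2013), 1245--1266.

\bibitem{Kr}
R.~Krasauskas, \emph{Toric surface patches},
Adv. Comput. Math. \textbf{17} (2002), 89--113.

\bibitem{Mi}
G.~Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\mathbb{R}^2$},
J. Amer. Math. Soc. \textbf{18} (2005), 313--377.

\bibitem{NS}
T.~Nishinou and B.~Siebert,
\emph{Toric degenerations of toric varieties and tropical curves},
Duke Math. J. \textbf{135} (2006), 1--51.

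\bibitem{Sc}
G.~Scorza, \emph{I gruppi che possono pensarsi come somme di tre loro sottogruppi},
Boll. Un. Mat. Ital. \textbf{5} (1926), 216--218.

\bibitem{Si}
R.~Silvotti, \emph{On a conjecture of Varchenko},
Invent. Math. \textbf{126} (1996), 235--248.

\bibitem{Te}
B.~Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney},
Ast\'erisque \textbf{7--8} (1973), 285--362.

\end{thebibliography}

\end{document}
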